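\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in, bottom=1.3in, left=.9in, right=.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\Eins}{\mathbf{1}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Harnack inequalities and two-sided Gaussian heat kernel bounds\\ on graphs with unbounded geometry}
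\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the parabolic Harnack inequality on large scales for weighted graphs with an intrinsic metric and arbitrary vertex degree and measure. A relative Faber-Krahn inequality and a Poincar\'e inequality on a single ball imply the Harnack inequality in that ball, with a constant independent of the local geometry. These two inequalities hold on all large balls if and only if the product of the graph with $\ZZ$ satisfies the parabolic, or equivalently the elliptic, Harnack inequality. On the graph itself, the parabolic Harnack inequality is equivalent to two-sided Gaussian bounds, and to the conjunction of volume doubling, the Poincar\'e inequality and a heat kernel bound at one scale. The last condition cannot be replaced by a functional inequality, because the Harnack inequality turns out to be unstable under bounded changes of the weights.
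\end{abstract}

\tableofcontents

\section{Introduction and main results}

We study the parabolic Harnack inequality and two-sided Gaussian estimates for the heat equation on weighted graphs, without any bound on the vertex degree or the measure. On Riemannian manifolds, both properties are equivalent to volume doubling together with the Poincar\'e inequality, by the theorem of Grigor'yan and Saloff-Coste \cite{Gri91,Sal92}. Hebisch and Saloff-Coste added a further equivalent property, the elliptic Harnack inequality on the product with a line \cite{HS01}. Upper bounds together with doubling correspond to the weaker relative Faber-Krahn inequality \cite{Gri94}.

Delmotte proved the Grigor'yan--Saloff-Coste theorem for graphs with the normalizing measure and uniformly elliptic weights \cite{Del99}. Barlow and Chen obtained a version for large balls, again for the normalizing measure and with a local regularity condition \cite{BC16}. Harnack inequalities and related regularity results for lattice-like graphs with integrable weights can be found in \cite{ADS16,BS22}.

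For general graphs, the combinatorial distance has to be replaced by an intrinsic metric, cf.~\cite{KLW21}. In this setting Keller and Rose related Gaussian upper bounds to Sobolev inequalities on large balls \cite{KR26,KR24}, and Rose related them to relative Faber-Krahn inequalities \cite{Ros24,Ros25}. Their pointwise estimates carry correction terms involving the vertex degree, and the converse implications have a variable dimension. The corrections disappear in \cite{Ros26} at the price of averaging the semigroup in space and time. All these results concern upper bounds. To our knowledge, no counterpart of Delmotte's theorem has been available for arbitrary measures; this gap is also pointed out in \cite{SSW23}.

In this paper we prove such a counterpart, with no correction terms. The outcome differs from the classical one. The Faber-Krahn inequality of \cite{Ros24} and the Poincar\'e inequality imply the Harnack inequality, and they do so one ball at a time. They are not necessary for it, and no other stable condition is both necessary and sufficient. What they characterize exactly is the Harnack inequality on the product of the graph with $\ZZ$. We also give a necessary and sufficient condition for the graph itself. As an application, we obtain Harnack inequalities and two-sided Gaussian bounds on every Delaunay triangulation of bounded mesh size, with constants depending only on the dimension.

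\subsection{The set-up}

Let $X$ be a countably infinite set and $m\colon X\to(0,\infty)$, regarded as a measure. Let $b$ be a connected graph over $(X,m)$, that is, a symmetric function $b\colon X\times X\to[0,\infty)$ vanishing on the diagonal whose edges $x\sim y$, given by $b(x,y)>0$, connect $X$. A pseudo-metric $\rho$ on $X$ is \emph{intrinsic} if
\[
\sum_{y\in X}b(x,y)\rho(x,y)^2\le m(x),\qquad x\in X.
\]
We write $B_x(r)=\{y\colon\rho(x,y)\le r\}$ and $V_x(r)=m(B_x(r))$.

\begin{assumption}\label{ass}
We fix an intrinsic pseudo-metric $\rho$ with finite balls and a number $S>0$ such that $\rho(x,y)\le S$ whenever $x\sim y$. For all $x,y\in X$ and $k\in\NN$ there are points $x=x_0,x_1,\dots,x_k=y$ with $\rho(x_{i-1},x_i)\le\rho(x,y)/k+S$.
\end{assumption}

An intrinsic path metric with finite balls and jump size $S$ is geodesic \cite[Chapter~11.2]{KLW21} and therefore satisfies the last condition. Hence the setting of \cite{Ros24} is included. Assumption~\ref{ass} makes the graph locally finite. With $\nabla_{xy}f=f(x)-f(y)$, we set
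\[
\Delta f(x)=\frac1{m(x)}\sum_{y}b(x,y)\nabla_{xy}f,\qquad
\cE_A(f,g)=\frac12\sum_{x,y\in A}b(x,y)\nabla_{xy}f\,\nabla_{xy}g,
\]
and abbreviate $\cE_A(f)=\cE_A(f,f)$ and $\cE=\cE_X$. The norm of $\ell^q(X,m)$ is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$. We write $f_B$ for the mean of $f$ over $B$ with respect to $m$.

For finite $D\subset X$, let $\Delta_D$ be the Dirichlet Laplacian, $\lambda(D)$ its smallest eigenvalue, and $p^D$ the kernel of $P^D_t=\euler^{-t\Delta_D}$ with respect to $m$, extended by zero. As $D\uparrow X$, these kernels increase to the \emph{heat kernel} $p$. It is the kernel of the semigroup $P_t$ of the Friedrichs extension of $\Delta$ and the transition density of the associated random walk. A function $u\colon I\times X\to\RR$, continuous in time, is a \emph{solution} on $I\times D$ if it is continuously differentiable in time and satisfies $\partial_tu+\Delta u=0$ there.

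\begin{definition}
Let $R\ge S$, $C,\kappa,\sigma\ge1$ and $a,n>0$. The first six properties below are required for all $x\in X$ and $r\ge R$.
\begin{itemize}
\item[(V)] \emph{Volume doubling}: $V_x(2r)\le CV_x(r)$.
\item[(P)] \emph{Poincar\'e inequality}: $\sum_{B_x(r)}m|f-f_{B_x(r)}|^2\le Cr^2\cE_{B_x(\kappa r)}(f)$ for all $f$.
\item[(FK)] \emph{Relative Faber-Krahn inequality}: for all non-empty $U\subset B_x(r)$,
\[
\lambda(U)\ge\frac a{r^2}\left(\frac{V_x(r)}{m(U)}\right)^{2/n}.
\]
\item[(O)] \emph{On-diagonal bound}: $p_t(x,x)\le C(r^2/t)^{n/2}/V_x(r)$ for $0<t\le r^2$.
\item[(H)] \emph{Parabolic Harnack inequality}: every solution $u\ge0$ on $[0,4r^2]\times B_x(\sigma r)$ satisfies
\begin{equation}\label{eq:H}
\max_{[r^2,2r^2]\times B_x(r)}u\le C\min_{[3r^2,4r^2]\times B_x(r)}u.
\end{equation}
\item[(E)] \emph{Elliptic Harnack inequality}: if $u\ge0$ and $\Delta u=0$ on $B_x(\sigma r)$, then $\max_{B_x(r)}u\le C\min_{B_x(r)}u$.
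\item[(B)] \emph{Boundedness at one scale}: $p_t(x,y)\le C/V_x(R)$ whenever $\sqrt t\vee\rho(x,y)\ge R$.
\item[(G)] \emph{Two-sided Gaussian bounds}: for all $x,y\in X$ and $t>0$, with $\rho=\rho(x,y)$,
\begin{align*}
p_t(x,y)&\le\frac C{V_x(\sqrt t\vee\rho)}\exp\left(-\frac{\rho^2}{C(t\vee R\rho)}\right)&&\text{if }\sqrt t\vee\rho\ge R,\\
p_t(x,y)&\ge\frac1{CV_x(\sqrt t)}\exp\left(-\frac{C\rho^2}t\right)&&\text{if }t\ge R(R\vee\rho).
\end{align*}
\end{itemize}
A collection of these properties \emph{holds} if they are satisfied with a common $R$ and some constants.
\end{definition}

All properties persist when $R$ is increased; for (B) this uses (V). Unlike \cite{Ros24}, we do not aim at the sharp function in the Gaussian exponent.

The product $X\times\ZZ$ carries the measure $m(x,k)=m(x)$, the weight $b(x,y)$ between $(x,k)$ and $(y,k)$, and the weight $m(x)$ between $(x,k)$ and $(x,k\pm1)$. Its Laplacian is the sum of $\Delta$ and the standard Laplacian of $\ZZ$. The pseudo-metric $\frac12(\rho(x,y)+|k-l|)$ satisfies Assumption~\ref{ass} with $(S+1)/2$ in place of $S$.

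\subsection{Global variants of the main results}

The first theorem identifies the analytic content of the Faber-Krahn and Poincar\'e inequalities on large balls.

\begin{theorem}[Faber-Krahn, Poincar\'e and Harnack]\label{thm:product}
The following are equivalent.
\begin{enumerate}[(i)]
\item (FK) and (P) hold in $X$.
\item (G) and (O) hold in $X$.
\item (H) holds in $X\times\ZZ$.
\item (E) holds in $X\times\ZZ$.
\end{enumerate}
Each of these statements implies (H) in $X$.
\end{theorem}

In particular, (ii)--(iv) are stable when $b$ and $m$ are changed by bounded factors, since (i) is. The hypotheses of Delmotte's theorem give the following special case, now valid for any measure and without ellipticity.

\begin{corollary}[hypotheses on all scales]\label{cor:allscales}
If the inequalities in (V) and (P) are satisfied for all $r>0$, then (FK), (H) and (G) hold.
\end{corollary}

The next theorem characterizes the Harnack inequality on the graph itself.

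\begin{theorem}[Harnack inequality and Gaussian bounds]\label{thm:exact}
The following are equivalent.
\begin{enumerate}[(i)]
\item (H) holds.
\item (G) holds.
\item (V), (P) and (B) hold.
\end{enumerate}
\end{theorem}

\begin{remark}[constants]
In Theorem~\ref{thm:exact}, and in the passage from (FK) and (P) to (H) and (G) in $X$, the new constants depend only on the given $C,\kappa,\sigma,a,n$. The new minimal radius is such a constant times $R$.
\end{remark}

\begin{remark}[bounded geometry]
We always have $p_t(x,y)\le1/m(x)$. Thus (B) is automatic if $V_x(R)\le Cm(x)$, and Theorem~\ref{thm:exact} then takes the classical form.
\end{remark}

One would like to replace (B) by a functional inequality, or $X\times\ZZ$ by $X$ in Theorem~\ref{thm:product}. Neither is possible.

\begin{theorem}[instability]\label{thm:unstable}
There are graphs $b$ over $(X,m)$ and $\hat b$ over $(X,\hat m)$, both satisfying Assumption~\ref{ass} with the same $\rho$, and a constant $C$ with $C^{-1}b\le\hat b\le Cb$ and $C^{-1}m\le\hat m\le Cm$, such that (H) and (G) hold for $b$, whereas the heat kernel of $\hat b$ satisfies
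\[
\sup_{x\in X}\hat p_t(x,x)\,\hat m(B_x(\sqrt t))=\infty\qquad\text{for every }t>0.
\]
\end{theorem}

Consequently, no condition that is invariant under bounded changes of $b$ and $m$ characterizes (H). The same is true for doubling together with the uncorrected bound $p_t(x,x)\le C/V_x(\sqrt t)$ for large $t$.

\subsection{The localized result and an application}

The implication from (FK) and (P) to (H) needs no information on other balls.

\begin{theorem}[single ball]\label{thm:ball}
For $a,n,C_P>0$ and $\sigma\ge4$ there is $C=C(a,n,C_P,\sigma)$ with the following property. Let $x\in X$, $r\ge4(n\vee2)S$ and $D=B_x(\sigma r)$. Assume that the inequality in (FK) is satisfied for the ball $D$, and that
\begin{equation}\label{eq:Pball}
\sum_{B_x(3r)}m|f-f_{B_x(3r)}|^2\le C_Pr^2\,\cE_{B_x((\sigma-1)r)}(f)\qquad\text{for all }f.
\end{equation}
Then every solution $u\ge0$ on $[0,4r^2]\times D$ satisfies \eqref{eq:H}, and
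\[
C^{-1}\le m(D)\,p^D_t(y,z)\le C,\qquad y,z\in B_x(2r),\quad r^2\le t\le4r^2.
\]
\end{theorem}

The restriction that $r$ be at least of order $nS$ is necessary, see Subsection~\ref{sub:threshold}.

Finally, let $X\subset\RR^d$ be locally finite, with Voronoi cells $Q_x$. The \emph{Delaunay graph} is given by
\[
m(x)=\mathrm{vol}_d(Q_x),\qquad b(x,y)=\frac{\mathrm{vol}_{d-1}(Q_x\cap Q_y)}{|x-y|}.
\]
Its Laplacian is the two-point finite volume Laplacian \cite{EGH00}. In general it is not uniformly elliptic at any scale, cf.~\cite{BG24}.

\begin{corollary}[Delaunay graphs]\label{cor:voronoi}
Assume that every point of $\RR^d$ lies within distance $\varepsilon$ of $X$. Then the Delaunay graph satisfies (H) and (G) for the Euclidean distance, with $R=C_d\varepsilon$ and all other constants depending only on $d$. Moreover, $V_x(r)$ is comparable to $r^d$ for $r\ge R$.
\end{corollary}

No separation of the points and no shape regularity of the cells is assumed.

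\subsection{Strategy of the proofs}

The iterations of Moser and De Giorgi run through shrinking balls. On a graph they stop when consecutive radii differ by about $S$, which is the origin of the corrections in \cite{KR26,Ros24}. We avoid iterations over radii and work with the Dirichlet heat kernel of one fixed ball.

Section~\ref{sec:energy} collects elementary estimates. In Section~\ref{sec:FK} we apply Davies' method in the form of Carlen, Kusuoka and Stroock \cite{CKS87}. At distance at least $nS$, the off-diagonal decay for short times compensates the singularity $t^{-n/2}$, so that the kernel is bounded uniformly in time.

Section~\ref{sec:ball} shows that this bound is all one needs to know about small scales. It prevents a quick loss of mass. Combined with Moser's logarithmic estimate \cite{Mos64}, it gives a lower bound from one unweighted Poincar\'e inequality. The Harnack inequality then follows by balayage, as in \cite{FS86,BH09}.

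Section~\ref{sec:gauss} propagates (B) to all larger scales. The argument couples a weighted Nash inequality, cf.~\cite{BCS15}, with weighted $\ell^2$-norms in the spirit of \cite{Gri97}.

Section~\ref{sec:converse} contains the converse implications and the proofs of the global theorems. As in \cite{HS01}, the product is related to $X$ by subordination. The new feature is that the Poisson kernel of the discrete half-space decays only polynomially in the spectral parameter. Its boundedness at a fixed large height therefore controls the heat kernel at arbitrarily small times, and this yields (FK) for arbitrarily small sets.

Section~\ref{sec:examples} treats the examples. Theorem~\ref{thm:unstable} is deduced from Hermon's theorem on uniform mixing times \cite{Her18}.

\section{Energy and exit estimates}\label{sec:energy}

In proofs, $c$ and $C$ denote positive constants that may change from line to line. Lipschitz constants refer to $\rho$. The following facts are standard, cf.~\cite{KLW21}.

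\begin{lemma}\label{lem:energy}
\begin{enumerate}[(i)]
\item If $\phi$ is $L$-Lipschitz and vanishes outside a finite set $A$, then $\cE(\phi)\le L^2m(A)$.
\item For all functions $u,\xi$ we have $\nabla_{xy}u\,\nabla_{xy}(\xi^2u)=(\nabla_{xy}(\xi u))^2-u(x)u(y)(\nabla_{xy}\xi)^2$. In particular, $u_t=P^D_tf$ satisfies
\[
\frac{\drm}{\drm t}\|\xi u_t\|^2+2\cE(\xi u_t)=\sum_{x,y}b(x,y)u_t(x)u_t(y)(\nabla_{xy}\xi)^2.
\]
\item If $\psi$ is $\alpha$-Lipschitz with $\alpha S\le1$ and $f\ge0$, then $\|\euler^\psi P_tf\|\le\euler^{\alpha^2t}\|\euler^\psi f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), every edge contributing to $\cE(\phi)$ has an endpoint in $A$, and $\rho$ is intrinsic. Item (ii) follows by expansion and Green's formula. For (iii), let $\xi=\euler^\psi$. Then $(\nabla_{xy}\xi)^2\le2\alpha^2\rho(x,y)^2\xi(x)\xi(y)$ for $x\sim y$, so the right-hand side in (ii) is at most $2\alpha^2\|\xi u_t\|^2$. Integrate and let $D\uparrow X$.
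\end{proof}

Let $\tau_D$ be the exit time of the random walk from a finite set $D$, and let $\partial D$ be the set of vertices outside $D$ having a neighbor in $D$. The strong Markov property gives
\begin{equation}\label{eq:exit}
p_t(x,y)\le p_t^D(x,y)+\PP_x(\tau_D\le t)\sup_{s\le t,\ z\in\partial D}p_s(z,y),\qquad x\in D,\ y\in X.
\end{equation}
We also recall that (V) provides an exponent $\gamma>0$ with
\begin{equation}\label{eq:doubling}
V_x(r')\le C\left(\frac{r'+\rho(x,y)}r\right)^\gamma V_y(r),\qquad R\le r\le r'.
\end{equation}

\section{Faber-Krahn, doubling and the Dirichlet heat kernel}\label{sec:FK}

Throughout this section, $D=B_o(r)$ is a ball such that
\begin{equation}\label{eq:FKball}
\lambda(U)\ge\frac a{r^2}\left(\frac{m(D)}{m(U)}\right)^{2/n},\qquad\emptyset\ne U\subset D.
\end{equation}
We derive the two consequences needed for the Harnack inequality. By Lemma~\ref{lem:energy}(i), the classical proof of doubling \cite{Gri94} works down to radius zero.

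\begin{lemma}\label{lem:doubling}
For $0<s\le r$ we have $V_o(s)\ge(2^{-n-2}a)^{n/2}(s/r)^n\,m(D)$.
\end{lemma}

\begin{proof}
The function $\phi=(s-\rho(o,\cdot))_+$ satisfies $\cE(\phi)\le V_o(s)$ and $\|\phi\|^2\ge s^2V_o(s/2)/4$. Put $v(s)=(r/s)^nV_o(s)/m(D)$. Then \eqref{eq:FKball} with $U=B_o(s)$ gives $v(s)^{1+2/n}\ge2^{-n-2}a\,v(s/2)$. The infimum $I$ of $v$ over $(0,r]$ is at least $m(o)/m(D)>0$ and satisfies $I^{1+2/n}\ge2^{-n-2}aI$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
There is $C=C(a,n)$ such that for all $t>0$ and $x,y\in D$
\[
p^D_t(x,y)\le\frac C{m(D)}\left(\frac r{\sqrt t}\right)^n,\qquad\text{and}\qquad
p^D_t(x,y)\le\frac C{m(D)}\left(\frac r{\rho(x,y)}\right)^n\quad\text{if }\rho(x,y)\ge nS.
\]
\end{proposition}

\begin{proof}
The first three steps follow \cite{CKS87}; we include them to cover the Dirichlet condition.

\emph{Step 1: Nash inequality.} Let $0\ne g\ge0$ be supported in $D$, and let $h=\|g\|^2/(4\|g\|_1)$. We have $g^2\le(g-h)_+^2+2hg$ and $m(\{g>h\})\le\|g\|_1/h$. Applying \eqref{eq:FKball} to $\{g>h\}$ yields
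\begin{equation}\label{eq:nash}
\|g\|^{2+4/n}\le A\,\cE(g)\|g\|_1^{4/n},\qquad A=2\cdot4^{2/n}a^{-1}r^2m(D)^{-2/n}.
\end{equation}

\emph{Step 2: an edge inequality.} Let $q\ge2$, $v,w\ge0$ and $\theta\in\RR$. Then
\begin{align*}
J&:=v^q+w^q-\euler^\theta v^{q-1}w-\euler^{-\theta}vw^{q-1}\\
&=(v^{q-1}-w^{q-1})(v-w)-(\cosh\theta-1)(v^{q-1}w+vw^{q-1})-\sinh\theta\,(v^{q-1}w-vw^{q-1}).
\end{align*}
The first term is at least $\frac2q(v^{q/2}-w^{q/2})^2$. The second is at most $\frac12\sinh^2\theta\,(v^q+w^q)$ in modulus. The third is in modulus at most
\[
|\sinh\theta|\,|v^q-w^q|\le\frac1q(v^{q/2}-w^{q/2})^2+\frac q2\sinh^2\theta\,(v^q+w^q).
\]
Hence $J\ge\frac1q(v^{q/2}-w^{q/2})^2-q\sinh^2\theta\,(v^q+w^q)$.

\emph{Step 3: iteration over exponents.} Let $\psi$ be $\alpha$-Lipschitz and $H=S^{-2}\sinh^2(\alpha S)$. By convexity, $\sinh^2(\nabla_{xy}\psi)\le H\rho(x,y)^2$ for $x\sim y$. For $f\ge0$ put $f_s=\euler^\psi P^D_s(\euler^{-\psi}f)$. Step 2 and the intrinsic property give
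\[
\frac{\drm}{\drm s}\|f_s\|_q^q=-q\,\cE(\euler^\psi f_s^{q-1},\euler^{-\psi}f_s)\le-\cE(f_s^{q/2})+q^2H\|f_s\|_q^q.
\]
In particular, $\|f_s\|_q\le M:=\euler^{qHt}\|f\|_q$ for $s\le t$. We use the same differential inequality for the exponent $2q$, together with \eqref{eq:nash} for $g=f_s^q$. Then $z(s)=\euler^{-4q^2Hs}\|f_s\|_{2q}^{2q}$ satisfies $z'\le-A^{-1}M^{-4q/n}z^{1+2/n}$ on $[0,t]$. Integration yields
\[
\|f_t\|_{2q}\le\left(\frac{nA}{2t}\right)^{n/(4q)}\euler^{3qHt}\|f\|_q.
\]
Composing these estimates with $q_k=2^k$ and $t_k=3\cdot4^{-k}t$, $k\ge1$, we obtain $\|f_t\|_\infty\le C(A/t)^{n/4}\euler^{9Ht}\|f\|_2$. The same holds for $-\psi$. By duality and the choice $\psi=\alpha\rho(y,\cdot)$,
\[
p^D_t(x,y)\le\frac C{m(D)}\left(\frac r{\sqrt t}\right)^n\euler^{9Ht-\alpha\rho(x,y)}.
\]

\emph{Step 4: choice of $\alpha$.} The first claim is the case $\alpha=0$. For the second, choose $\alpha$ with $Ht=1$, and put $\rho=\rho(x,y)$ and $N=\rho/S\ge n$. Since $N\mapsto N\arsinh(z/N)$ is increasing for $z>0$,
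\[
\alpha\rho=N\arsinh\frac\rho{N\sqrt t}\ge n\arsinh\frac\rho{n\sqrt t}\ge n\ln\frac{2\rho}{n\sqrt t}.
\]
Thus $\euler^{-\alpha\rho}\le(n/2)^n(\sqrt t/\rho)^n$, and the powers of $t$ cancel.
\end{proof}

\section{Lower bounds and the Harnack inequality in a single ball}\label{sec:ball}

In this section we fix $o\in X$, $r\ge8S$ and a finite set $D\supset B_o(3r)$, and we write $V=m(D)$. We assume that for some $K\ge1$
\begin{equation}\label{eq:a}
p^D_t(x,y)\le K/V\qquad\text{for all }t>0\text{ and }\rho(x,y)\ge r/4.
\end{equation}

\subsection{Conservation of mass}

\begin{lemma}\label{lem:mass}
For $x\in B_o(2r)$ and $t>0$ we have $\sum_{y\in B_o(3r)}m(y)p^D_t(x,y)\ge1-12Kt/r^2$.
\end{lemma}

\begin{proof}
Let $u_t=p_t^D(x,\cdot)$ and consider the $4/r$-Lipschitz functions
\[
\phi=1\wedge\frac4r\big(r-\rho(x,\cdot)\big)_+,\qquad\xi=1\wedge\frac4r\Big(\rho(x,\cdot)-\frac{3r}8\Big)_+.
\]
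Since $S\le r/8$, both endpoints of an edge with $\nabla\xi\ne0$ have distance at least $r/4$ from $x$. As $\xi u_0=0$, Lemma~\ref{lem:energy}(ii) and \eqref{eq:a} give
\[
2\int_0^t\cE(\xi u_s)\,\drm s\le t\,\frac{K^2}{V^2}\,\frac{16}{r^2}\,V.
\]
Moreover, $\xi=1$ at both endpoints of every edge with $\nabla\phi\ne0$, and $\cE(\phi)\le16V/r^2$. Therefore
\[
1-\langle u_t,\phi\rangle=\int_0^t\cE(u_s,\phi)\,\drm s=\int_0^t\cE(\xi u_s,\phi)\,\drm s
\le\left(\frac{8tK^2}{r^2V}\right)^{1/2}\left(\frac{16tV}{r^2}\right)^{1/2}\le\frac{12Kt}{r^2}.
\]
Since $0\le\phi\le\Eins_{B_o(3r)}$, the claim follows.
\end{proof}

\subsection{The lower bound}

For the rest of the section let $D=B_o(\sigma r)$ with $\sigma\ge4$, and put $\delta=1/(24K)$. In addition to \eqref{eq:a}, we assume that for some $K'\ge1$
\begin{align}
&p^D_t(x,y)\le K'/V\quad\text{for all }t\ge\delta r^2/8\text{ and }x,y\in D,\label{eq:b}\\
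&V\le K'V_o(r),\quad\text{and \eqref{eq:Pball} is satisfied at $o$ with }C_P=K'.\label{eq:c}
\end{align}

\begin{proposition}\label{prop:lower}
There is $c=c(K,K')>0$ such that $p^D_t(x,y)\ge c/V$ for all $x,y\in B_o(2r)$ and $r^2\le t\le4r^2$.
\end{proposition}

\begin{proof}
Let $B=B_o(3r)$, $B'=B_o((\sigma-1)r)$ and $\tau\in[\delta r^2/2,\delta r^2]$. For $s\in[\tau/4,\tau/2]$ set $u_s=Vp^D_s(x,\cdot)$. Then $u_s\le K'$, and $\sum_Bmu_s\ge V/2$ by Lemma~\ref{lem:mass}. Hence
\[
G_s=\{z\in B\colon u_s(z)\ge1/4\}\qquad\text{satisfies}\qquad m(G_s)\ge V/(4K').
\]
For $\eta\in(0,1/8)$ let $v_s=u_s+\eta$ and $w_s=\ln(v_s/\eta)$, so that $0\le w_s\le L:=\ln(1+K'/\eta)$. Let $\phi=1\wedge(\sigma-\rho(o,\cdot)/r)_+$. The identity in Lemma~\ref{lem:energy}(ii), with $u=v_s$ and $\xi=\phi/v_s$, gives
\[
\frac{\drm}{\drm s}\sum_Xm\phi^2w_s=-\cE\Big(v_s,\frac{\phi^2}{v_s}\Big)
=-\cE(\phi)+\frac12\sum_{z,z'}b(z,z')v_s(z)v_s(z')\Big(\nabla_{zz'}\frac\phi{v_s}\Big)^2
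\ge-\frac V{r^2}+\cE_{B'}(w_s).
\]
Here we used $\phi=1$ on $B'$ and $(\alpha-\beta)^2/(\alpha\beta)\ge(\ln\alpha-\ln\beta)^2$. Integrating over $[\tau/4,\tau/2]$, we find a time $s$ in this interval with
\[
\cE_{B'}(w_s)\le\frac{8V(L+1)}{\delta r^2}.
\]
Let $N=\{z\in B\colon u_s(z)\le\eta\}$. The values of $w_s$ on $G_s$ exceed those on $N$ by at least $\ln\frac1{8\eta}$. By the Poincar\'e inequality,
\[
m(N)\,m(G_s)\ln^2\frac1{8\eta}\le m(B)\sum_Bm|w_s-(w_s)_B|^2\le\frac{8K'V^2(L+1)}\delta.
\]
As $L$ grows only like $\ln(1/\eta)$, we can fix $\eta=\eta(K,K')$ so small that $m(N)\le V/(4K')$. For $y\in B_o(2r)$, Lemma~\ref{lem:mass} and \eqref{eq:b} at time $\tau-s$ now give
\[
Vp^D_\tau(x,y)\ge\eta\sum_{z\in B\setminus N}m(z)p^D_{\tau-s}(z,y)\ge\eta\Big(\frac12-\frac{K'}Vm(N)\Big)\ge\frac\eta4.
\]
Finally, write $t=k\tau$ with $k=\lceil t/(\delta r^2)\rceil\le4/\delta+1$. Restricting the intermediate points in the semigroup identity to $B_o(2r)$ and using \eqref{eq:c}, we get $Vp^D_t(x,y)\ge(\eta/(4K'))^k$.
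\end{proof}

\subsection{Balayage}

\begin{proposition}\label{prop:harnack}
Every solution $u\ge0$ on $[0,4r^2]\times D$ satisfies \eqref{eq:H} at $o$, with $C=C(K,K')$.
\end{proposition}

\begin{proof}
Let $A=B_o(2r)$. Define $v$ to be $u$ on $A$ and zero outside $D$, and let $v$ solve the heat equation on $D\setminus A$ with zero initial values. The maximum principle gives $0\le v\le u$. The function $g=(\partial_t+\Delta)v$ vanishes on $D\setminus A$, and
\[
g(t,x)=\frac1{m(x)}\sum_{z\notin A}b(x,z)\,(u-v)(t,z)\ge0,\qquad x\in A.
\]
In particular, $g$ is supported on vertices of $A$ at distance at least $r-S\ge r/4$ from $B_o(r)$. For $y\in A$, Duhamel's formula reads
\[
u(t,y)=\sum_{x\in A}m(x)p^D_t(y,x)u(0,x)+\int_0^t\sum_{x\in A}m(x)p^D_{t-s}(y,x)g(s,x)\,\drm s.
\]
Let $t_1\in[r^2,2r^2]$, $t_2\in[3r^2,4r^2]$ and $y,z\in B_o(r)$. Put $M=\sum_Am\,u(0,\cdot)+\int_0^{t_1}\sum_Am\,g(s,\cdot)\,\drm s$. By \eqref{eq:a} and \eqref{eq:b}, we have $u(t_1,y)\le(K\vee K')M/V$. Since $t_2-s\in[r^2,4r^2]$ for $s\le t_1$, Proposition~\ref{prop:lower} gives $u(t_2,z)\ge cM/V$.
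\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Since $r/4\ge nS$, Proposition~\ref{prop:dirichlet} for the ball $D$ gives \eqref{eq:a} with $K=K(a,n,\sigma)$. It then also gives \eqref{eq:b}. Lemma~\ref{lem:doubling} and \eqref{eq:Pball} give \eqref{eq:c}. Apply Propositions~\ref{prop:lower} and~\ref{prop:harnack}.
\end{proof}

\section{Doubling, Poincar\'e and Gaussian bounds}\label{sec:gauss}

We now prove that (V), (P) and (B) imply (H) and (G). The main task is the upper bound. We begin with a weighted Nash inequality.

\begin{lemma}\label{lem:weightednash}
Assume (V) and (P). For all $s\ge2R$ and all $f$,
\[
\|f\|^2\le Cs^2\cE(f)+C\Big(\sum_ym(y)|f(y)|V_y(s)^{-1/2}\Big)^2.
\]
If the inequalities in (V) and (P) are satisfied for all $r>0$, this is true for all $s>0$.
\end{lemma}

\begin{proof}
Take a maximal family of points $x_i$ with mutual distances larger than $s$. The balls $B_i=B_{x_i}(s)$ cover $X$, and by doubling the balls $B_{x_i}(\kappa s)$ have bounded overlap. By (P),
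\[
\sum_{B_i}mf^2\le Cs^2\cE_{B_{x_i}(\kappa s)}(f)+\frac1{m(B_i)}\Big(\sum_{B_i}m|f|\Big)^2.
\]
Sum over $i$ and use $V_y(s)\le Cm(B_i)$ for $y\in B_i$.
\end{proof}

For the rest of the section we assume (V), (P) and (B). Replacing $\rho$ by $\rho/R$ and $b$ by $R^2b$, we may suppose that $S\le R=1$.

\begin{lemma}\label{lem:short}
If $t\le2$ and $\sqrt t\vee\rho(x,y)\ge1$, then $p_t(x,y)\le C\euler^{-c\rho(x,y)}/V_x(1)$.
\end{lemma}

\begin{proof}
By (B) and (V), condition \eqref{eq:a} is satisfied with $o=x$, $r=8$ and $D=B_x(24)$. Lemma~\ref{lem:mass} gives $\PP_x(\tau_D\le t)\le Ct$. Hence $\EE_x\euler^{-\lambda\tau_D}\le C/\lambda\le\euler^{-1}$ for a suitable constant $\lambda$. Each exit from such a ball displaces the walk by at most $25$. The strong Markov property therefore yields
\[
\PP_x(\tau_{B_x(\ell)}\le2)\le\euler^{2\lambda-\lfloor\ell/25\rfloor},\qquad\ell>0.
\]
Let $\rho=\rho(x,y)\ge4$. All points of $\partial B_x(\rho/2)$ have distance at least $1$ from $y$. Thus \eqref{eq:exit} and (B) give $p_t(x,y)\le C\euler^{-c\rho}/V_y(1)$, and we conclude by \eqref{eq:doubling}. For $\rho<4$ the claim is (B).
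\end{proof}

\begin{proposition}\label{prop:upper}
The upper bound in (G) holds.
\end{proposition}

\begin{proof}
Fix $x$, and write $\rho_x=\rho(x,\cdot)$ and $u_t=p_t(x,\cdot)$. With $\beta=1\wedge(c/2)$ and $c$ from Lemma~\ref{lem:short}, set
\[
N(t)=V_x(\sqrt t)\|u_t\|^2,\qquad F(t)=V_x(\sqrt t)\|\euler^{\beta\rho_x/\sqrt t}u_t\|^2,\qquad t\ge1.
\]
Lemma~\ref{lem:short}, doubling and Lemma~\ref{lem:energy}(iii) show that $N\le F\le C_T$ on each interval $[1,T]$, uniformly in $x$. We claim that $F$ is bounded.

First, Lemma~\ref{lem:energy}(iii) and the Cauchy-Schwarz inequality give
\[
\|\euler^{\beta\rho_x/(2\sqrt t)}u_{4t}\|^2\le C\|\euler^{\beta\rho_x/(2\sqrt t)}u_t\|^2\le C\|u_t\|\,\|\euler^{\beta\rho_x/\sqrt t}u_t\|,
\]
and hence
\begin{equation}\label{eq:F}
F(4t)\le C\sqrt{N(t)F(t)}.
\end{equation}
Second, apply Lemma~\ref{lem:weightednash} to $u_{4t}$ with $s=\theta\sqrt t\ge2$, where $\theta\le1$. The spectral theorem gives $\cE(u_{4t})\le\|u_t\|^2/t$. By $\|u_{4t}\|_1\le1$ and \eqref{eq:doubling},
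\[
V_x(\sqrt t)\Big(\sum_ym(y)u_{4t}(y)V_y(s)^{-1/2}\Big)^2\le C_\theta\sum_Xm\,u_{4t}\Big(1+\frac{\rho_x}{\sqrt t}\Big)^\gamma\le C_\theta\sqrt{F(4t)}.
\]
The last step uses the Cauchy-Schwarz inequality and $\sum_Xm(1+\rho_x/\sqrt t)^{2\gamma}\euler^{-\beta\rho_x/\sqrt t}\le CV_x(\sqrt t)$. We obtain
\begin{equation}\label{eq:N}
N(4t)\le C\theta^2N(t)+C_\theta\sqrt{F(4t)},\qquad t\ge4/\theta^2.
\end{equation}
Fix $\theta$ with $C\theta^2\le1/2$, and let $N^*,F^*<\infty$ be the suprema of $N,F$ over $[1,T]$. Then \eqref{eq:N} gives $N^*\le C(1+\sqrt{F^*})$ and \eqref{eq:F} gives $F^*\le C(1+\sqrt{N^*F^*})$, with $C$ independent of $T$. Hence $F^*\le C$, which proves the claim.

Now let $t\ge2$, $\alpha\in[\beta\sqrt{2/t},\beta]$ and $t_0=\beta^2/\alpha^2\in[1,t/2]$. By Lemma~\ref{lem:energy}(iii) and doubling,
\[
\|\euler^{\alpha\rho_x}u_{t/2}\|^2\le\frac{\euler^{\alpha^2t}F(t_0)}{V_x(\sqrt{t_0})}\le\frac{C\euler^{2\alpha^2t}}{V_x(\sqrt t)}.
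\]
With $\rho=\rho(x,y)$, the semigroup property and the triangle inequality yield
\[
p_t(x,y)\le\frac{C\euler^{2\alpha^2t-\alpha\rho}}{\sqrt{V_x(\sqrt t)V_y(\sqrt t)}}.
\]
Choose the admissible $\alpha$ closest to $\rho/(4t)$. Then the exponent is at most $C-c\rho^2/(t\vee\rho)$. For $t\le2$ we use Lemma~\ref{lem:short} instead. In both cases, \eqref{eq:doubling} allows us to replace the volumes by $V_x(\sqrt t\vee\rho)$ at the cost of a power of $1+\rho/(\sqrt t\vee1)$. This factor is absorbed by the exponential.
\end{proof}

\begin{theorem}\label{thm:forward}
(V), (P) and (B) imply (H) and (G).
\end{theorem}

\begin{proof}
Let $\sigma=3\kappa+1$ and $D=B_o(\sigma r)$. Proposition~\ref{prop:upper} and (V) give \eqref{eq:a} for $r\ge8$, with $K$ independent of $o$ and $r$. They give \eqref{eq:b} as soon as $\delta r^2\ge8$, and \eqref{eq:c} follows from (V) and (P). Thus Proposition~\ref{prop:harnack} gives (H), and Proposition~\ref{prop:lower} provides $R_1\ge2$ such that
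\begin{equation}\label{eq:near}
p_{s^2}(z,z')\ge c/V_z(s),\qquad\rho(z,z')\le2s,\quad s\ge R_1.
\end{equation}
Let $\rho=\rho(x,y)$ and $t\ge R_2(R_2\vee\rho)$, where $R_2=3R_1$. Put $k=1\vee\lceil4\rho^2/t\rceil$ and $s=\sqrt{t/k}$. Then $s^2\ge R_2^2/8\ge R_1^2$ and $\rho/k+S\le s$. Take $x_0,\dots,x_k$ as in Assumption~\ref{ass}, and restrict the intermediate points in the semigroup identity to the balls $B_{x_i}(s/2)$. By \eqref{eq:near} and (V), we get $p_t(x,y)\ge c^k/V_x(\sqrt t)$. This is the lower bound in (G).
\end{proof}

\section{From Harnack inequalities to Poincar\'e and Faber-Krahn}\label{sec:converse}

We first record two criteria. The first goes back to Kusuoka and Stroock \cite{KS87}, and the second is a form of an argument in \cite{Gri94}.

\begin{lemma}\label{lem:poincare}
Let $B\subset D$ be finite and let $\nu$ be a measure on $[0,T]$ of mass at most one. If $\int p_t^D(y,z)\,\nu(\drm t)\ge\beta/m(B)$ for all $y,z\in B$, then $\beta\sum_Bm|f-f_B|^2\le T\cE_D(f)$ for all $f$.
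\end{lemma}

\begin{proof}
The heat kernel $p'$ of the finite graph induced on $D$ is conservative and dominates $p^D$. By the spectral theorem,
\[
\frac12\sum_{y,z\in D}m(y)m(z)p'_t(y,z)(\nabla_{yz}f)^2\le t\,\cE_D(f).
\]
Restrict the sum to $B$ and integrate with respect to $\nu$.
\end{proof}

\begin{lemma}\label{lem:toFK}
Assume (V), and that for $r\ge R$, $0<s\le r$ and all $f$ supported in $B_x(r)$
\begin{equation}\label{eq:relnash}
\|f\|^2\le C_1s^2\cE(f)+C_1\left(\frac rs\right)^n\frac{\|f\|_1^2}{V_x(r)}.
\end{equation}
Then (FK) holds. In particular, (V) and (O) imply (FK).
\end{lemma}

\begin{proof}
The graph is connected and unbounded, and $r\ge S$. So there is $z$ with $2r<\rho(x,z)\le3r$. As $B_z(r)\subset B_x(4r)\setminus B_x(r)$, doubling gives $V_x(4r)\ge(1+c)V_x(r)$. Hence there is a constant $K\ge1$ with $V_x(Kr)\ge2C_1V_x(r)$.

Let $f$ be supported in $U\subset B_x(r)$. Apply \eqref{eq:relnash} with radius $Kr$ and $s=Kr(2C_1m(U)/V_x(Kr))^{1/n}\le Kr$. Since $\|f\|_1^2\le m(U)\|f\|^2$, we obtain $\|f\|^2\le2C_1s^2\cE(f)$, which is (FK). Finally, (V) and (O) imply \eqref{eq:relnash}, because $\|f\|^2\le s^2\cE(f)+\langle P_{s^2}f,f\rangle$.
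\end{proof}

\subsection{The parabolic Harnack inequality and Gaussian bounds}

\begin{proposition}\label{prop:backward}
Each of (H) and (G) implies (V), (P) and (B).
\end{proposition}

\begin{proof}
Assume (H) and let $r\ge R$. A solution $u\ge0$ on $[t-r^2,t+3r^2]\times B_x(\sigma r)$ satisfies
\begin{equation}\label{eq:twopoint}
u(t,y)\le Cu(t+2r^2,z),\qquad y,z\in B_x(r).
\end{equation}
The function $(s,z)\mapsto p_{s\vee0}(z,y)$ is such a solution if $t\ge r^2$ or $\rho(x,y)>(\sigma+1)r$. Averaging \eqref{eq:twopoint} over $z$ gives
\begin{equation}\label{eq:Hupper}
p_t(x,y)\le C/V_x(r)\qquad\text{if }t\ge r^2\text{ or }\rho(x,y)>(\sigma+1)r.
\end{equation}
Let $D=B_x((\sigma+1)r)$. Then $P^D_{s\vee0}\Eins_D$ is a solution on $\RR\times B_x(\sigma r)$, so $P^D_{2r^2}\Eins_D(x)\ge c$. By the Cauchy-Schwarz inequality, $p^D_{4r^2}(x,x)\ge c/m(D)$.

A bounded number of applications of \eqref{eq:twopoint} gives $p_{4r^2}(x,x)\le Cp_t(x,x)$ for some $t\ge4(\sigma+1)^2r^2$. By \eqref{eq:Hupper} for the radius $2(\sigma+1)r$, we get $V_x(2(\sigma+1)r)\le Cm(D)$. This is (V) for radii at least $(\sigma+1)R$. Together with \eqref{eq:Hupper} it yields (B) at every sufficiently large scale. Applying \eqref{eq:twopoint} in each variable of $p^D$, we find $p^D_{8r^2}(y,z)\ge c/m(D)$ for $y,z\in B_x(r)$. Now (P) follows from (V) and Lemma~\ref{lem:poincare}.

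Assume (G). Property (B) is immediate at every scale $R'\ge R$. For $r\ge2R$, summing the lower bound for $p_{r^2}(x,\cdot)$ over $B_x(2r)$ gives (V). Let $D=B_x(\sigma r)$ with $\sigma\ge2$, and let $y,z\in B_x(r)$. By \eqref{eq:exit}, (G) and (V),
\[
p^D_{r^2}(y,z)\ge\frac{c-C\euler^{-(\sigma-1)/C}}{V_x(r)}.
\]
We take $\sigma$ large and apply Lemma~\ref{lem:poincare}.
\end{proof}

\subsection{The elliptic Harnack inequality on the product}

\begin{proposition}\label{prop:elliptic}
If (E) holds in $X\times\ZZ$, then (V), (P) and (O) hold in $X$.
\end{proposition}

\begin{proof}
Let $Q(x,k,r)=B_x(r)\times([k-r,k+r]\cap\ZZ)$. After enlarging $\sigma$ and $R$ to integers, (E) says the following for $r\ge R$: a non-negative function that is harmonic in $Q(x,k,\sigma r)$ has comparable values on $Q(x,k,r)$. It suffices to consider integer radii.

\emph{Step 1: Poisson kernels.} Define $\mu(\lambda)\ge0$ by $2(\cosh\mu-1)=\lambda$. Then
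\begin{equation}\label{eq:mu}
\mu(\lambda)\le\sqrt\lambda,\qquad\euler^{\mu(\lambda)}\le2+\lambda.
\end{equation}
Let $\nu_k$ be the law of the hitting time of $0$ for the random walk on $\ZZ$ started at $k\ge0$. Its Laplace transform is $\euler^{-k\mu(\lambda)}$. Hence
\[
\pi^D_k=\int p_t^D\,\nu_k(\drm t),\qquad\pi_k=\int p_t\,\nu_k(\drm t)
\]
are the kernels of $\euler^{-k\mu(\Delta_D)}$ and $\euler^{-k\mu(\Delta)}$. They are symmetric, non-negative and substochastic. The function $(x,k)\mapsto\pi^D_k(x,y)$ is harmonic on $D\times\{k\ge1\}$, and likewise for $\pi$ on $X\times\{k\ge1\}$. Averaging the Harnack inequality over $B_x(r)\times\{k\}$, we obtain
\begin{equation}\label{eq:poisson}
\pi_k(x,x)\le C/V_x(r),\qquad k>\sigma r,\quad r\ge R.
\end{equation}

\emph{Step 2: doubling.} Let $r\ge\sigma R$ and $D=B_x((\sigma+1)r)$. For $k\ge0$ put $u(\cdot,k)=\euler^{-k\mu(\Delta_D)}\Eins_D$, and for $k>0$ put $u(\cdot,-k)=2-u(\cdot,k)$. Then $u\ge0$ is harmonic on $B_x(\sigma r)\times\ZZ$, and $u(x,0)=1$. Hence $u(x,r)\ge c$, and the Cauchy-Schwarz inequality gives $\pi^D_{2r}(x,x)\ge c/m(D)$.

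Fix $k=(2\sigma(\sigma+1)+1)r$. We join $(x,2r)$ to $(x,k)$ by a bounded number of boxes $Q(x,j,\lfloor r/\sigma\rfloor)$ with $j\ge2r$, and obtain $\pi^D_k(x,x)\ge c/m(D)$. Comparison with \eqref{eq:poisson} for the radius $2(\sigma+1)r$ gives $V_x(2(\sigma+1)r)\le Cm(D)$. Thus (V) holds. The Harnack inequality on $Q(x,k,r)$, applied in each variable, now shows for large $r$ that
\begin{equation}\label{eq:poissonlower}
\pi^D_k(y,z)\ge c/V_x(r),\qquad y,z\in B_x(r).
\end{equation}

\emph{Step 3: the on-diagonal bound.} Let $j\in\NN$. By \eqref{eq:mu}, we have for all $\lambda\ge0$
\[
\euler^{-t\lambda}\le\euler^{1/4}\euler^{-j\mu(\lambda)}\quad\text{if }t\ge j^2,\qquad
\euler^{-t\lambda}\le C_{j,T}\,t^{-j}\euler^{-j\mu(\lambda)}\quad\text{if }0<t\le T.
\]
The first inequality, the spectral theorem, \eqref{eq:poisson} and (V) provide an integer $R_1$, beyond which doubling holds, such that $p_t(x,x)\le C/V_x(\sqrt t)$ for $t\ge R_1^2$. The second inequality with $j=\sigma R_1+1$ gives $p_t(x,x)\le Ct^{-j}/V_x(R_1)$ for $t\le R_1^2$. By \eqref{eq:doubling}, property (O) follows with $n=\gamma\vee2j$.

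\emph{Step 4: the Poincar\'e inequality.} Let $r$, $k$ and $D$ be as in Step 2, with $r$ large, and let $y,z\in B_x(r)$. By Step 3, $p^D_t(y,z)\le\sqrt{p_t(y,y)p_t(z,z)}\le C/V_x(r)$ for $t\ge k^2$. For $T\ge1$ and $\lambda=1/(Tk^2)$,
\[
(1-\euler^{-1})\,\nu_k((Tk^2,\infty))\le1-\euler^{-k\mu(\lambda)}\le T^{-1/2}.
\]
For a large constant $T$, the estimate \eqref{eq:poissonlower} therefore remains true, with $c/2$, when $\nu_k$ is restricted to $[0,Tk^2]$. Lemma~\ref{lem:poincare} gives (P).
\end{proof}

\subsection{Proofs of the global theorems}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Combine Theorem~\ref{thm:forward} and Proposition~\ref{prop:backward}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
(i) $\Rightarrow$ (ii). Theorem~\ref{thm:ball} with $\sigma=3\kappa+1$ gives (H), and Theorem~\ref{thm:exact} gives (G). To obtain (O), apply \eqref{eq:exit} with $D=B_x(r)$ and $y=x$. The first term is bounded by Proposition~\ref{prop:dirichlet}, and the second is at most $C/V_x(r)$ by (G).

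(ii) $\Rightarrow$ (iii). By Theorem~\ref{thm:exact}, we have (V), (P), (B) and (O) in $X$ with a common $R$, which we take at least $n+S+1$. We verify (V), (P) and (B) in $X\times\ZZ$. The ball of radius $r$ about $(x,k)$ lies between $Q(x,k,r)$ and $Q(x,k,2r)$. This gives (V). It also gives (P), since the variance for a product measure is at most the sum of the averaged variances in the two variables.

The heat kernel of the product is $p_t(x,y)q_t(k-l)$, where the heat kernel $q$ of $\ZZ$ satisfies $q_t(k)\le1\wedge(2t)^{|k|}$. If $\sqrt t\vee\rho(x,y)\ge R$, the product is at most $C/V_x(R)$ by (B). In the remaining case of (B) for $X\times\ZZ$, we have $t<R^2$, $\rho(x,y)<R$ and $|k-l|\ge R$. Then $q_t(k-l)\le(2t)^{n/2}$, while (O) and (V) give $p_t(x,y)\le Ct^{-n/2}/V_x(R)$. Hence (B) holds in $X\times\ZZ$, and Theorem~\ref{thm:exact} gives (H) there.

(iii) $\Rightarrow$ (iv) is clear, and (iv) $\Rightarrow$ (i) follows from Proposition~\ref{prop:elliptic} and Lemma~\ref{lem:toFK}. That (i) implies (H) in $X$ was shown in the first step.
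\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allscales}]
Lemma~\ref{lem:weightednash} and \eqref{eq:doubling} are valid on all scales and give \eqref{eq:relnash} with $n=\gamma$. Apply Lemma~\ref{lem:toFK} and Theorem~\ref{thm:product}.
\end{proof}

\section{Sharpness, instability and Delaunay graphs}\label{sec:examples}

In the first two examples, $X$ consists of $\ZZ$, with unit measure and unit nearest-neighbor weights, and of finite sets attached to the integers. Every vertex $x$ lies over an integer $[x]$, and we let
\[
\rho(x,y)=\tfrac12\big|[x]-[y]\big|,\qquad S=\tfrac12.
\]
The set attached to $j$ has measure at most one, and each of its vertices $x$ satisfies $b(x,j)\ge m(x)$. Thus $V_x(r)$ is comparable to $r$ for $r\ge1$. Comparing $f(x)$ with $f([x])$ reduces (P) to the Poincar\'e inequality on intervals. Hence (V) and (P) hold with $R=\kappa=1$ and absolute constants.

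\subsection{The minimal radius}\label{sub:threshold}

Let $n\ge2$, $\varepsilon\in(0,1)$ and $\Lambda=\varepsilon^{-2/n}$. Attach one vertex $j'$ to each $j\in\ZZ$, with
\[
m(j')=\varepsilon,\qquad b(j,j')=\varepsilon\Lambda,\qquad b(j',(j+1)')=\varepsilon.
\]
Then $\rho$ is intrinsic. Let $f$ be supported in a subset $U$ of a ball $D$. We have $\sum_{j\in\ZZ}f(j)^2\le|U\cap\ZZ|^2\cE(f)$ and $f(j')^2\le2(\nabla_{jj'}f)^2+2f(j)^2$. Since $m(U)\ge\varepsilon$, this gives
\[
\frac1{\lambda(U)}\le3m(U)^2+\frac2\Lambda\le5m(D)^2\left(\frac{m(U)}{m(D)}\right)^{2/n}.
\]
So for $r\ge1$, both inequalities assumed in Theorem~\ref{thm:ball} hold with $\sigma=4$ and with absolute constants $a$ and $C_P$.

Suppose that \eqref{eq:H} holds at $0'$ for the radius $r$, with a constant independent of $\varepsilon$. As in \eqref{eq:Hupper}, $p_t(0',k')$ is then bounded uniformly in $t$ and $\varepsilon$ for every integer $k>8r+1$. On the other hand, the paths that jump directly along $0',1',\dots,k'$ give
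\[
p_{1/\Lambda}(0',k')\ge\frac{\euler^{-3}\Lambda^{-k}}{k!\,\varepsilon}=\frac{\euler^{-3}}{k!}\,\varepsilon^{2k/n-1},
\]
which is unbounded as $\varepsilon\to0$ if $k<n/2$. Hence Theorem~\ref{thm:ball} fails for $1\le r<(n-4)S/8$.

\subsection{Instability}

Consider a finite connected graph with normalizing measure, scaled to a probability measure $\pi$, and let $h$ be its heat kernel with respect to $\pi$. The \emph{uniform mixing time} is the first $t$ with $\max_{x,y}|h_t(x,y)-1|\le1/2$. This maximum is attained on the diagonal.

Hermon \cite{Her18} proved that there are finite connected graphs $G_j$ of uniformly bounded degree with unit weights, and a second set of weights on their edges, bounded above and below uniformly in $j$, such that the corresponding uniform mixing times $\tau_j$ and $\hat\tau_j$ satisfy $\hat\tau_j/\tau_j\to\infty$. For such graphs the uniform mixing times of the continuous-time walk and of the lazy discrete-time walk are comparable, so either may be used.

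\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Attach $G_j$ to $j\in\NN$. On $G_j$, let $m$ be the stationary distribution $\pi_j$, and scale the unit weights so that $\sum_{y\in G_j}b(x,y)=\tau_j\pi_j(x)$. Put $b(x,j)=\pi_j(x)$ for $x\in G_j$. Define $\hat m$ and $\hat b$ in the same way from the perturbed weights, with the same factor $\tau_j$. Then $\hat b$ and $\hat m$ are comparable to $b$ and $m$, and $\rho$ satisfies Assumption~\ref{ass} for both graphs. The Dirichlet heat kernels of $G_j$ are $\euler^{-t}h^j_{\tau_jt}$ and $\euler^{-t}\hat h^j_{\tau_jt}$.

We have $p_t(x,y)\le1$ if $x$ or $y$ belongs to $\ZZ$. Since $\partial G_j=\{j\}$, inequality \eqref{eq:exit} gives $p_t(x,y)\le p_t^{G_j}(x,y)+1$ for $x\in G_j$. Hence $p_t(x,y)\le5/2$ whenever $t\ge1$ or $\rho(x,y)>0$. Thus $b$ satisfies (B), and Theorem~\ref{thm:exact} gives (H) and (G).

Let $\lambda_j$ and $\hat\lambda_j$ be the spectral gaps of the two walks on $G_j$. Taking the trace gives $\euler^{-\lambda_j\tau_j}\le1/2$. By the variational principle, $\hat\lambda_j\ge c\lambda_j\ge c/\tau_j$. If $t\tau_j\le\hat\tau_j$, the spectral theorem yields
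\[
\frac12=\max_x\big(\hat h^j_{\hat\tau_j}(x,x)-1\big)\le\euler^{-c(\hat\tau_j/\tau_j-t)}\max_x\hat h^j_{t\tau_j}(x,x).
\]
Therefore $\max_{x\in G_j}\hat p_t(x,x)\to\infty$ as $j\to\infty$, for every fixed $t>0$. All balls have measure at least one, and the claim follows.
\end{proof}

\subsection{Delaunay graphs}

\begin{proof}[Proof of Corollary~\ref{cor:voronoi}]
Each cell $Q_x$ lies within distance $\varepsilon$ of $x$. Decomposing it into cones over its facets gives
\[
\sum_yb(x,y)|x-y|^2=2d\,m(x).
\]
Hence $\rho(x,y)=|x-y|/\sqrt{2d}$ is intrinsic. Assumption~\ref{ass} holds with $S=2\varepsilon/\sqrt{2d}$; for the chains, take the centers of cells along a segment. Below, balls are Euclidean, which only changes constants depending on $d$. For $r\ge2\varepsilon$, the volume $V_x(r)$ is comparable to $r^d$, so (V) holds.

Let $\bar f$ be the function equal to $f(x)$ on $Q_x$. We use the translation estimate from \cite{EGH00}:
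\begin{equation}\label{eq:translation}
\int_\Omega|\bar f(z+h)-\bar f(z)|^2\,\drm z\le|h|(|h|+2\varepsilon)\,\cE_A(f).
\end{equation}
Here $A$ contains all $x$ whose cell meets a segment $[z,z+h]$ with $z\in\Omega$. To recall its proof, note that for almost every $z$ the segment runs through cells with centers $x_0\sim\dots\sim x_k$. The numbers $a_i=(x_i-x_{i-1})\cdot h/|h|$ are positive and sum to at most $|h|+2\varepsilon$. The integrand is therefore at most $(|h|+2\varepsilon)\sum_i(\nabla_{x_{i-1}x_i}f)^2/a_i$. The set of $z$ for which the segment crosses the facet between $x_{i-1}$ and $x_i$ has measure $b(x_{i-1},x_i)|h|a_i$, and \eqref{eq:translation} follows.

For $r\ge2\varepsilon$, let $W$ be the ball in $\RR^d$ of radius $r+\varepsilon$ about $x$. Integrating \eqref{eq:translation} with $\Omega=W\cap(W-h)$ over $|h|\le3r$ gives (P) with $\kappa=2$.

Next, compare $\bar f$ with its averages over balls of radius $\ell>0$. Then \eqref{eq:translation} with $\Omega=\RR^d$ yields
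\[
\|f\|^2\le2\ell(\ell+2\varepsilon)\cE(f)+C\ell^{-d}\|f\|_1^2.
\]
For $0<s\le r$ and $r\ge2\varepsilon$, the choice $\ell=s(1\wedge s/\varepsilon)$ gives \eqref{eq:relnash} with $n=2d$. By Lemma~\ref{lem:toFK}, (FK) holds with constants depending only on $d$. Theorems~\ref{thm:ball} and~\ref{thm:exact} complete the proof.
\end{proof}

\end{document}
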